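\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tp}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{\mathsf{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ex}{\mathbb{E}}

\begin{document}
\title{Degree of the Grassmannian as a volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lim and Ye found a formula, in terms of Jack symmetric functions, for the degree of the Grassmannian $\Gr(k,\R^n)$ embedded as projection or involution matrices. Their proof goes through the representation theory of $\SO_n(\CC)$, an asymptotic count in three cases, and a Selberg-type integral. We will give a short proof that needs none of these. Splitting a complex symmetric involution into real and imaginary parts shows that the degree is $p!/\pi^p$ times the volume of $\Gr(k,\R^n)$ times the volume of the nuclear norm unit ball in $\R^{(n-k)\times k}$, where $p=k(n-k)$. The formula then follows from the polar and Cholesky decompositions.
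\end{abstract}

\maketitle

\section{Introduction}

A $k$-dimensional subspace of $\R^n$ may be recorded by the orthogonal projection $P$ onto it, or by the reflection $Q=2P-I_n$. The second choice gives the involution model
\begin{equation}\label{eq:inv}
\Gr(k,\R^n)=\{Q\in\Sym^2(\R^n): Q^2=I_n,\ \tr(Q)=2k-n\}
\end{equation}
in the space of real symmetric matrices. The two models differ by an affine change of coordinates and so share a degree $d_{k,n}$, which is by definition the degree of the complex locus
\begin{equation}\label{eq:clocus}
\Gr_\CC(k,\R^n)=\{X\in\Sym^2(\CC^n): X^2=I_n,\ \tr(X)=2k-n\}.
\end{equation}

Devriendt, Friedman, Reinke, and Sturmfels \cite{DFRS} computed $d_{k,n}$ for small $n$ and conjectured the value of $d_{2,n}$. Lim and Ye \cite[Theorem~4.3]{LY} settled the conjecture with a formula for every $d_{k,n}$. Theirs is the only proof of this formula known to us, and it belongs to the circle of ideas behind the degree formulas of Kazarnovskii \cite{Kaz} and Brion \cite{Brion}. It decomposes the coordinate ring of \eqref{eq:clocus} into irreducible $\SO_n(\CC)$-modules and identifies those of degree at most $d$. It then sums Weyl's dimension formula over them and lets $d\to\infty$, separately for $n$ odd, for $n>2k$ even, and for $n=2k$. The limit is a Selberg-type integral, whose value is quoted from Binegar \cite{Binegar}.

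Our goal is to obtain the same formula by changes of variables, in one argument for all $k$ and $n$. In Section~\ref{sec:cplx} we will show that the real and imaginary parts of $X$ yield coordinates in which \eqref{eq:clocus} is a bundle of nuclear norm balls over \eqref{eq:inv} and its Fubini--Study volume is a product measure. This single computation, Proposition~\ref{prop:ball}, replaces the coordinate ring, the representation theory, and the three limits. In Section~\ref{sec:deg} we will compute the volume of the ball directly, without Binegar's lemma or any form of Selberg's integral, and arrive at the formula in Theorem~\ref{thm:degree}. No result of \cite{LY} is used. The textbook facts that we do use are stated in Section~\ref{sec:back}.

Several ingredients have precedents. The first step in Proposition~\ref{prop:ball} is the polar decomposition of a complex orthogonal matrix \cite[Chapter~XI]{Gant}, an instance of Mostow's decomposition \cite{Mostow}. Degrees of group compactifications have been computed by integrating an invariant K\"ahler form, for example in \cite{Delcroix}. Fiberwise convex subsets of cotangent bundles are used by Akhiezer and Kazarnovskii \cite{AK} to count real zeros on average, and by Bimmermann \cite{Bim} to describe symplectic neighborhoods of real forms of compact Hermitian symmetric spaces. The Laplace transform of a zonal polynomial, which we rederive in Section~\ref{sec:deg}, is due to Constantine \cite{Const}. What we add is the explicit change of variables for the embedding \eqref{eq:clocus} and the resulting route to its degree.

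\subsection{The formula for practitioners}

The degree counts the points in which a complex variety meets a generic affine subspace of complementary dimension. Averaging this count over all such subspaces turns it into a volume, and in our case the volume factors:
\begin{equation}\label{eq:product}
d_{k,n}=\frac{p!}{\pi^p}\,\vol\Gr(k,\R^n)\cdot\vol\{Z\in\R^{(n-k)\times k}:\lVert Z\rVert_*<1\},\qquad p\coloneqq k(n-k).
\end{equation}
Here $\lVert Z\rVert_*=\tr\bigl((Z^\tp Z)^{1/2}\bigr)$ is the nuclear norm, the sum of the singular values. For instance, $\Gr(1,\R^2)$ has length $\pi$ and the ball is $(-1,1)$, so \eqref{eq:product} returns $2$, the degree of a conic.

\section{Notations and background}\label{sec:back}

Unless stated otherwise, $1\le k\le n/2$ and $p=k(n-k)$. An integral over $S\succ0$ is taken over positive definite $k\times k$ matrices against $dS=\prod_{i\le j}ds_{ij}$, a measure invariant under orthogonal conjugation. We will use freely that $S\mapsto S^{1/2}$ is smooth on positive definite matrices.

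\subsection{Complex geometry}

Write $z=x+iy\in\CC^N$. The Fubini--Study form on $\CC^N$ is
\begin{equation}\label{eq:FS}
\omega=\frac{i}{2\pi}\partial\bar\partial\log(1+\lVert z\rVert^2)=\frac{d\theta}{2\pi},\qquad
\theta\coloneqq\frac{\langle x,dy\rangle-\langle y,dx\rangle}{1+\lVert x\rVert^2+\lVert y\rVert^2}.
\end{equation}
Wirtinger's theorem \cite[Section~5C]{Mumford} says that on a smooth irreducible $p$-dimensional variety in $\CC^N$, the form $\omega^p$ is a volume form whose total mass is the degree. It is usually stated for the projective closure, in which the points at infinity form a null set. We apply it in $\Sym^2(\CC^n)$, with the inner product $\langle E,F\rangle=\tr(EF)$ on $\Sym^2(\R^n)$.

\subsection{Matrix integrals}

Let $\sigma_j\coloneqq2\pi^{j/2}/\Gamma(j/2)$ be the area of the unit sphere in $\R^j$, and for $m\ge k$ let $v_m\coloneqq\sigma_m\sigma_{m-1}\cdots\sigma_{m-k+1}$. We give $\Gr(k,\R^n)$ its usual $\Orth_n(\R)$-invariant metric, in which the column space of $\begin{bsmallmatrix}I_k\\ tH\end{bsmallmatrix}$ has speed $\tr(H^\tp H)^{1/2}$ at $t=0$. Then \cite[Section~5]{James}
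\begin{equation}\label{eq:volGr}
\vol\Gr(k,\R^n)=v_n/v_k.
\end{equation}
Integration in polar coordinates \cite[Theorems~2.1.14 and 2.1.15]{Muirhead} reads, for measurable $f\ge0$,
\begin{equation}\label{eq:polar}
\int_{\R^{m\times k}}f(Z^\tp Z)\,dZ=2^{-k}v_m\int_{M\succ0}f(M)\det(M)^{(m-k-1)/2}\,dM.
\end{equation}
The Cholesky decomposition $S=R^\tp R$, with $R$ upper triangular and $r_{ii}>0$, has Jacobian \cite[Theorem~2.1.9]{Muirhead}
\begin{equation}\label{eq:chol}
dS=2^k\prod_{i=1}^k r_{ii}^{k+1-i}\,dR.
\end{equation}
Lastly, let $G$ be a $k\times k$ matrix of independent standard Gaussians. In its Gram--Schmidt factorization $G=UR$, the matrix $U$ is uniformly distributed on $\Orth_k(\R)$, each $r_{ii}^2$ is chi-squared with $k-i+1$ degrees of freedom, and $U,r_{11},\dots,r_{kk}$ are independent \cite[Theorems~2.1.13 and 3.2.14]{Muirhead}.

\subsection{Combinatorics}\label{sec:comb}

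Partitions are written $\lambda=(\lambda_1\ge\dots\ge\lambda_k\ge0)$, with $\lambda_{k+1}\coloneqq0$. The dominance relation $\mu\preceq\lambda$ means that $\mu_1+\dots+\mu_j\le\lambda_1+\dots+\lambda_j$ for all $j$, with equality at $j=k$. For any $k\times k$ matrix $M$ with leading $j\times j$ blocks $M_{[j]}$, let
\[
\Delta_\lambda(M)\coloneqq\prod_{j=1}^k\det(M_{[j]})^{\lambda_j-\lambda_{j+1}}.
\]

The Jack symmetric functions $J_\lambda=J^{(2)}_\lambda(x_1,\dots,x_k)$ are taken to be monic: $J_\lambda$ is the monomial symmetric function $m_\lambda$ plus a combination of those $m_\mu$ with $\mu\prec\lambda$. For a symmetric matrix $S$, we write $J_\lambda(S)$ for the value at its eigenvalues. Up to scale the $J_\lambda$ are the zonal polynomials, that is,
\begin{equation}\label{eq:zonal}
J_\lambda(S)=J_\lambda(I_k)\,\Ex\Delta_\lambda(U^\tp SU),\qquad U\text{ uniform on }\Orth_k(\R).
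\end{equation}
See \cite[Chapter~VII, Section~3]{Mac}; this average is often taken as the definition of zonal polynomials, as in \cite[Section~35.4]{DLMF}.

Let $\delta_k\coloneqq(k-1,\dots,1,0)$. Exactly $(k-1)+\dots+(k-\ell)$ factors of $\prod_{i<j}(x_i+x_j)$ involve one of $x_1,\dots,x_\ell$, so this product contains only those $m_\lambda$ with $\lambda\preceq\delta_k$. By triangularity there are unique numbers $C_{\lambda,k}$ with
\begin{equation}\label{eq:C}
\prod_{1\le i<j\le k}(x_i+x_j)=\sum_{\lambda\preceq\delta_k}C_{\lambda,k}J_\lambda(x).
\end{equation}
This is the expansion used in \cite{LY}. The index set is printed there as $\lambda\succeq\delta_k$, but the case $k=3$ worked out in the proof of \cite[Corollary~4.5]{LY}, namely $J_{(2,1)}+\frac12J_{(1,1,1)}$, fixes both the direction of the order and the monic normalization.

\section{Complex locus as a bundle of balls}\label{sec:cplx}

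The two eigenspaces of $X\in\Gr_\CC(k,\R^n)$ are orthogonal for the bilinear form $x^\tp y$. Hence
\begin{equation}\label{eq:chart}
X=2V(V^\tp V)^{-1}V^\tp-I_n,
\end{equation}
where the columns of $V\in\CC^{n\times k}$ are any basis of the $1$-eigenspace. This identifies $\Gr_\CC(k,\R^n)$ with the open subset $\det(V^\tp V)\ne0$ of the Grassmannian of $k$-planes in $\CC^n$, so it is smooth and irreducible of dimension $p$. The tangent space of the real Grassmannian \eqref{eq:inv} at $Q$ is
\[
\mathbb{T}_Q=\{W\in\Sym^2(\R^n):QW=-WQ\}.
\]

\begin{proposition}[Complex locus as a ball bundle]\label{prop:ball}
There is a diffeomorphism
\[
\Gr_\CC(k,\R^n)\cong\{(Q,W):Q\in\Gr(k,\R^n),\ W\in\mathbb{T}_Q,\ \lVert W\rVert_*<1\}
\]
under which the form $\theta$ in \eqref{eq:FS} becomes $-\tr(W\,dQ)$.
\end{proposition}

\begin{proof}
\textsc{Step I:} \emph{The base point.} Write $X=E+iF$ with $E,F\in\Sym^2(\R^n)$. Then $X^2=I_n$ says that
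\[
E^2=I_n+F^2,\qquad EF=-FE.
\]
The positive definite matrix $K\coloneqq(I_n+F^2)^{1/2}=(E^2)^{1/2}$ commutes with both $E$ and $F$. So $Q\coloneqq EK^{-1}$ is a real symmetric involution that anticommutes with $F$. Conversely, any such pair $(Q,F)$ arises from exactly one complex symmetric involution, namely
\[
X=Q(I_n+F^2)^{1/2}+iF.
\]
The trace of an involution is an integer, so shrinking $F$ to $0$ shows that $\tr(X)=\tr(Q)$. Thus $X\mapsto(Q,F)$ is a diffeomorphism from $\Gr_\CC(k,\R^n)$ onto the tangent bundle of $\Gr(k,\R^n)$.

\textsc{Step II:} \emph{The form.} We have $\tr(EF)=0$, so $\tr(E\,dF)=-\tr(F\,dE)$. Also $\tr(FQ\,dK)=0$, since $FQ$ is skew-symmetric and $dK$ is symmetric. Substituting $E=QK$,
\[
\tr(E\,dF-F\,dE)=-2\tr(F\,dE)=-\tr(2KF\,dQ).
\]
Put $Y\coloneqq2KF\in\mathbb{T}_Q$. Then $(I_n+Y^2)^{1/2}=I_n+2F^2=E^2+F^2$, and therefore
\[
\theta=-\tr(W\,dQ),\qquad W\coloneqq\frac{Y}{1+\tr\bigl((I_n+Y^2)^{1/2}\bigr)}.
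\]

\textsc{Step III:} \emph{The range of $W$.} The map $F\mapsto Y$ applies the odd bijection $\sinh s\mapsto\sinh2s$ to eigenvalues. It is thus a bijection of $\mathbb{T}_Q$, and its inverse $F=Y\bigl(2I_n+2(I_n+Y^2)^{1/2}\bigr)^{-1/2}$ is smooth. Next, the preimages of $W\in\mathbb{T}_Q$ under $Y\mapsto W$ are the matrices $Y=W/u$ for which $u>0$ solves
\[
u+\tr\bigl((u^2I_n+W^2)^{1/2}\bigr)=1.
\]
On $0<u<\infty$ the left side has positive derivative and increases from $\lVert W\rVert_*$ to $\infty$. So a solution exists if and only if $\lVert W\rVert_*<1$. It is then unique, and smooth in $W$ by the implicit function theorem.
\end{proof}

\begin{corollary}[Degree of Grassmannian as a volume]\label{cor:volume}
The identity \eqref{eq:product} holds. Equivalently,
\begin{equation}\label{eq:laplace}
d_{k,n}=\frac{v_n}{\pi^pv_k}\int_{\R^{(n-k)\times k}}e^{-\lVert Z\rVert_*}\,dZ.
\end{equation}
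\end{corollary}

\begin{proof}
In local coordinates $q_1,\dots,q_p$ on $\Gr(k,\R^n)$ we have $\tr(W\,dQ)=\sum_jw_j\,dq_j$, where $w_1,\dots,w_p$ are linear coordinates on $\mathbb{T}_Q$. By Proposition~\ref{prop:ball}, $\omega=\frac1{2\pi}\sum_jdq_j\wedge dw_j$, so the measure defined by $\omega^p$ is $p!\,(2\pi)^{-p}\,dq\,dw$.

By $\Orth_n(\R)$-invariance it is enough to examine the fiber over $Q=\diag(I_k,-I_{n-k})$. Take $V=\begin{bsmallmatrix}I_k\\ H\end{bsmallmatrix}$ in \eqref{eq:chart} and let $q$ be the entries of $H\in\R^{(n-k)\times k}$. At $H=0$, the measure $dq$ is the Riemannian volume element, and we may write
\[
dQ=2\begin{bmatrix}0&dH^\tp\\ dH&0\end{bmatrix},\qquad
W=\frac12\begin{bmatrix}0&Z^\tp\\ Z&0\end{bmatrix},\qquad Z\in\R^{(n-k)\times k}.
\]
Then $\lVert W\rVert_*=\lVert Z\rVert_*$ and $\tr(W\,dQ)=2\tr(Z^\tp dH)$, whence $dw=2^p\,dZ$. Wirtinger's theorem now gives \eqref{eq:product}. For \eqref{eq:laplace}, use \eqref{eq:volGr} and
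\[
\int e^{-\lVert Z\rVert_*}\,dZ=\int_0^\infty e^{-t}\vol\{\lVert Z\rVert_*<t\}\,dt=p!\,\vol\{\lVert Z\rVert_*<1\}.\qedhere
\]
\end{proof}

\section{Degree of $\Gr(k,\R^n)$}\label{sec:deg}

It remains to evaluate \eqref{eq:laplace}. Following \cite{LY}, set
\[
A_{\lambda,k}\coloneqq\prod_{i=1}^k\Gamma\Bigl(n-2k+1+\lambda_i+\frac{k-i}2\Bigr),\qquad
B_{\lambda,k}\coloneqq\prod_{1\le i<j\le k}\frac{\Gamma(\lambda_i-\lambda_j+(j-i+1)/2)}{\Gamma(\lambda_i-\lambda_j+(j-i)/2)}.
\]
The constant in \cite{LY} is given by cases. With $D_i\coloneqq\prod_{i<j\le\lfloor n/2\rfloor}(j-i)(n-i-j)$, it is
\[
\alpha_{k,n}\coloneqq\frac1{D_1\cdots D_k}\times
\begin{cases}
2^{k(n-k-1)}&\text{if $n$ is even and $n>2k$},\\
2^{k(n-k)}\big/\prod_{i=1}^k(n-2i)&\text{if $n$ is odd},\\
2^{k(k-1)+1}&\text{if $n=2k$}.
\end{cases}
\]
For odd $n$ we have $D_i=(n-2i-1)!$. For even $n$ we have $D_i=\frac12(n-2i)!$ when $i<n/2$, and $D_{n/2}=1$. So the three cases are in fact one:
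\begin{equation}\label{eq:alpha}
\alpha_{k,n}=\frac{2^{p}}{\prod_{i=1}^k(n-2i)!}.
\end{equation}

The factor $B_{\lambda,k}$ enters only through the constant $J_\lambda(I_k)$ in \eqref{eq:zonal}. Its value is classical \cite{Const,Mac}. We include a Gaussian proof, in the spirit of \cite{Takemura}, so that no factor of the formula is merely quoted.

\begin{lemma}[Value at the identity]\label{lem:identity}
For every $k\ge1$ and every $\lambda$, we have $J_\lambda(I_k)=B_{\lambda,k}/B_{0,k}$.
\end{lemma}

\begin{proof}
By Cauchy--Binet, the $j$th leading principal minor of $U^\tp\diag(x)U$ is $\det(U_{[j]})^2x_1\cdots x_j$ plus lexicographically smaller terms. Comparing coefficients of $x^\lambda$ in \eqref{eq:zonal} gives $\Ex[\Delta_\lambda(U)^2]=1/J_\lambda(I_k)$. For a Gaussian matrix $G=UR$ we have $G_{[j]}=U_{[j]}R_{[j]}$, so $\Delta_\lambda(G)=\Delta_\lambda(U)\prod_ir_{ii}^{\lambda_i}$ and
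\begin{equation}\label{eq:gauss}
\Ex[\Delta_\lambda(G)^2]=\frac1{J_\lambda(I_k)}\prod_{i=1}^k2^{\lambda_i}\frac{\Gamma(\lambda_i+(k-i+1)/2)}{\Gamma((k-i+1)/2)}.
\end{equation}
We induct on $k$, the case $k=1$ being trivial. Subtracting $\lambda_k$ from every part changes neither $\Delta_\lambda(U)^2$ nor $B_{\lambda,k}$, so assume $\lambda_k=0$. Then $\Delta_\lambda(G)=\Delta_\mu(G_{[k-1]})$ for $\mu=(\lambda_1,\dots,\lambda_{k-1})$. Equating \eqref{eq:gauss} for $(\lambda,k)$ and for $(\mu,k-1)$ gives
\[
\frac{J_\lambda(I_k)}{J_\mu(I_{k-1})}=\prod_{i=1}^{k-1}\frac{\Gamma(\lambda_i+(k-i+1)/2)}{\Gamma(\lambda_i+(k-i)/2)}\cdot\frac{\Gamma((k-i)/2)}{\Gamma((k-i+1)/2)}.
\]
These are exactly the factors with $j=k$ in $B_{\lambda,k}/B_{0,k}$.
\end{proof}

\begin{theorem}[Degree of Grassmannian; Lim and Ye]\label{thm:degree}
For positive integers $k\le n$, we have $d_{k,n}=d_{n-k,n}$. If $k\le n/2$, then, with $C_{\lambda,k}$ as in \eqref{eq:C},
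\[
d_{k,n}=\alpha_{k,n}\sum_{\lambda\preceq\delta_k}A_{\lambda,k}B_{\lambda,k}C_{\lambda,k}.
\]
\end{theorem}

\begin{proof}
The linear automorphism $X\mapsto-X$ carries $\Gr_\CC(k,\R^n)$ onto $\Gr_\CC(n-k,\R^n)$, which proves the first assertion.

Let $k\le n/2$. Apply \eqref{eq:polar} with $m=n-k$ to \eqref{eq:laplace} and substitute $M=S^2$, so that $\lVert Z\rVert_*=\tr(S)$. If $S$ has eigenvalues $x_1,\dots,x_k$, then the derivative $\dot S\mapsto S\dot S+\dot SS$ of this substitution has eigenvalues $x_i+x_j$, $i\le j$. Its determinant is $2^k\det(S)\prod_{i<j}(x_i+x_j)$. Hence
\begin{equation}\label{eq:cone}
d_{k,n}=\frac{v_nv_{n-k}}{\pi^pv_k}\int_{S\succ0}e^{-\tr(S)}\det(S)^{n-2k}\prod_{i<j}(x_i+x_j)\,dS.
\end{equation}
Expand the product by \eqref{eq:C}. The rest of the integrand and the measure are invariant under orthogonal conjugation, so by \eqref{eq:zonal} we may replace each $J_\lambda(S)$ with $J_\lambda(I_k)\Delta_\lambda(S)$. For $S=R^\tp R$ we have $\tr(S)=\sum_{i\le j}r_{ij}^2$ and $\Delta_\lambda(S)=\prod_ir_{ii}^{2\lambda_i}$, so by \eqref{eq:chol} the variables separate:
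\begin{align*}
\int_{S\succ0}e^{-\tr(S)}\det(S)^{n-2k}\Delta_\lambda(S)\,dS
&=\Bigl(\int_\R e^{-r^2}dr\Bigr)^{\binom k2}\prod_{i=1}^k\int_0^\infty2r^{2(n-2k+\lambda_i)+k+1-i}e^{-r^2}dr\\
&=\pi^{k(k-1)/4}A_{\lambda,k}.
\end{align*}
With Lemma~\ref{lem:identity}, \eqref{eq:cone} becomes
\begin{equation}\label{eq:almost}
d_{k,n}=\frac{v_nv_{n-k}}{\pi^p}\cdot\frac{\pi^{k(k-1)/4}}{v_kB_{0,k}}\sum_{\lambda\preceq\delta_k}A_{\lambda,k}B_{\lambda,k}C_{\lambda,k}.
\end{equation}
The product $B_{0,k}$ telescopes to $\prod_{j=1}^k\bigl(\Gamma(j/2)/\sqrt\pi\bigr)$, so the second fraction is $2^{-k}$. The duplication formula gives $\sigma_{m+1}\sigma_{m+2}=2(2\pi)^{m+1}/m!$ for $m\ge0$, and $\sum_{i=1}^k(n-2i+1)=p$, so
\[
v_nv_{n-k}=\prod_{i=1}^k\sigma_{n-2i+1}\sigma_{n-2i+2}=\frac{2^k(2\pi)^p}{\prod_{i=1}^k(n-2i)!}.
\]
By \eqref{eq:alpha}, the constant in front of the sum in \eqref{eq:almost} is $\alpha_{k,n}$.
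\end{proof}

For $k=1$ and $k=2$ the sum has the single term $\lambda=\delta_k$, with $C_{\lambda,k}=1$. We recover $d_{1,n}=2^{n-1}$ and, for $n\ge4$, the value conjectured in \cite{DFRS} and proved in \cite{LY}:
\[
d_{2,n}=\frac{2^{2n-4}}{(n-2)!\,(n-4)!}\cdot\Gamma\bigl(n-\tfrac32\bigr)\Gamma(n-3)\cdot\frac2{\sqrt\pi}=2\binom{2n-4}{n-2}.
\]
As a check on the conventions of Section~\ref{sec:comb}, the terms $\lambda=(2,1,0)$ and $(1,1,1)$ give $d_{3,6}=\frac{32}3\bigl(\frac{135}8+\frac38\bigr)=184$, in agreement with the computation in \cite{DFRS}.

\section{Conclusion}

The proof assigns a meaning to each part of the formula of Lim and Ye. The polynomial $\prod_{i<j}(x_i+x_j)$ behind $C_{\lambda,k}$ comes from the Jacobian of squaring a positive definite matrix. The factor $A_{\lambda,k}$ is an integral over the diagonal of a Cholesky factor, $B_{\lambda,k}$ normalizes a zonal polynomial, and $\alpha_{k,n}$ is $2^{-k}\pi^{-p}$ times the product of the areas of $2k$ consecutive spheres. None of these distinguishes even from odd $n$. The three cases in \cite{LY} reflect the representation theory of $\SO_n(\CC)$, and they disappear once the degree is computed as the volume \eqref{eq:product}.

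\end{document}
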